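\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=25.4mm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=green!35!black,citecolor=green!35!black]{hyperref}
\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt,parsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the polynomial Homogeneous Wall Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each vertex of a graph carry a subset of $q$ colours. A flat wall is \emph{homogeneous} if every colour found in its compass is found in the interior of each of its bricks. Gorsky, Seweryn, and Wiederrecht [ICALP 2026] proved that every flat wall of a suitable order in $\mathcal{O}(q^4k^6)$ contains a homogeneous flat $k$-wall as a subgraph.

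We give a short, self-contained proof of their theorem, including its statements on tangles and on the running time. The proof has two ingredients: a single loop that discards rare colours from a family of crosses in a grid, and a single local rerouting move. It also lowers the bound to $\mathcal{O}(q^3k^4)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many algorithms in the theory of graph minors follow the \textsl{Irrelevant Vertex Technique} of Robertson and Seymour \cite{RS95}. They use the \textsl{Flat Wall Theorem} \cite{RS95,KTW18} to find a large wall that is nearly planar once a few apex vertices are removed, and then delete a vertex deep inside this wall. To justify the deletion one usually needs all bricks of the wall to look alike, for instance to see the same apex vertices. The \textsl{Homogeneous Wall Lemma} provides such a wall.

\paragraph{The price of homogeneity.}
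If there are $q$ features to keep track of, the classical argument starts from a wall of order $k^{\mathcal{O}(q)}$ to obtain a homogeneous $k$-wall. Sau, Stamoulis, and Thilikos \cite{SST20,SST22} named this loss the price of homogeneity and asked whether it must be paid. Gorsky, Seweryn, and Wiederrecht \cite{GSW26} showed that order $\mathcal{O}(q^4k^6)$ suffices, provided the new wall may be a subgraph of the old one rather than a subwall. Their theorem improves algorithms for graph modification problems such as those of \cite{MSST23}, and it is used in the recent bounds for the \textsc{$k$-Disjoint Paths} problem \cite{CGKTW26}.

\paragraph{Our result.}
The proof in \cite{GSW26}, which is the only one we know of, runs three successive sorting procedures on strips and tiles and then two separate routing constructions. We show that one sorting step and one rerouting move are enough. No result of \cite{GSW26} is used.

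\subsection{The polynomial homogeneity lemma}
A \emph{$q$-colorful graph} is a graph $G$ with a map $\chi\colon V(G)\to 2^{[q]}$. We write $\chi(X)$ for the set of colours carried by the vertices of a set or subgraph $X$, and $\|G\|$ for the number of edges of $G$.

For a cycle $C$ of $G$, a \emph{$C$-bridge} is either a chord of $C$, or a component of $G-V(C)$ together with the edges joining it to $C$ and their ends. Let $W$ be a $k$-wall in $G$ with perimeter $P$. As in \cite{GSW26}, the following notions are defined for $k\geq3$. The \emph{compass} of $W$ is the union of $P$ and the $P$-bridge containing $W-V(P)$. The \emph{interior} of a cycle $C\subseteq W$ is obtained by taking all $C$-bridges contained in the compass of $W$ and deleting $V(C)$. A flat wall is \emph{homogeneous} if the interior of each brick carries every colour of the compass. Walls, tangles, and flatness are defined in Section~\ref{sec:prelim}.

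\begin{theorem}\label{thm:main}
There is a function $f$ with $f(q,k)\leq 32(q+2)^3k^4$ such that the following holds for all $q\geq0$ and $k\geq3$. If $W_0$ is a flat $f(q,k)$-wall in a $q$-colorful graph $(G,\chi)$, then there is a homogeneous flat $k$-wall $W_1\subseteq W_0$ whose tangle is a truncation of the tangle of $W_0$. Every rendition witnessing the flatness of $W_0$ also witnesses that of $W_1$.

Moreover, $W_1$ can be computed from $(G,\chi)$ and $W_0$ in time $\mathsf{poly}(q+k)\|G\|$.
\end{theorem}

This is \cite[Theorem 1.1]{GSW26} with a smaller function $f$, so it can replace that theorem in all of its applications.

\subsection{An overview of the proof}
Flatness reduces the problem to a plane grid with coloured vertices. A \emph{cross} in the grid is a thickened row together with the thickened column of the same index. By repeatedly discarding and narrowing crosses, we reach a family in which every colour that occurs at all occurs well inside many crosses (Section~\ref{sec:sort}).

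We then place an arbitrary small $k$-wall in a corner of this family and deform it (Section~\ref{sec:push}). The only deformation is to \emph{push} a bundle of parallel segments of the wall sideways, as in Figure~\ref{fig:push}. Two rounds of pushes turn the wall into a comb, each tooth of which runs through all bricks. After that, one push of the nearest tooth brings a vertex of a given colour into a given brick. Each of these last pushes disturbs at most two crosses, so they can be chosen greedily.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.24]
 \draw[dashed,gray] (-8,-2) rectangle (8,14);
 \draw[dashed,gray] (12,-2) rectangle (28,14);
 \foreach \i in {1,2,3}{
  \draw[thick] (-8,2*\i-2) -- (8,2*\i-2);
  \draw[thick] (12,2*\i-2) -- (21-2*\i,2*\i-2) -- (21-2*\i,2*\i+6)
     -- (19+2*\i,2*\i+6) -- (19+2*\i,2*\i-2) -- (28,2*\i-2);}
 \fill[red] (0,11) circle (0.35);
 \fill[red] (20,11) circle (0.35);
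 \begin{scope}[shift={(34,-2)}]
  \begin{scope}
   \clip (0,0) rectangle (16,16);
   \foreach \i in {0,5,11,16}{
    \fill[gray!25] (\i-1.5,0) rectangle (\i+1.5,16);
    \fill[gray!25] (0,\i-1.5) rectangle (16,\i+1.5);}
  \end{scope}
  \draw[line width=2.5pt] (0.5,0.3)--(0.5,15.6) (0.5,5)--(15.6,5)
     (0.5,11)--(15.6,11) (5,5)--(5,7.5) (8,11)--(8,10.1);
  \fill[red] (5,7.5) circle (0.35);
  \fill[red] (8,10.1) circle (0.35);
 \end{scope}
 \node at (0,-4) {(i)}; \node at (20,-4) {(ii)}; \node at (42,-4) {(iii)};
\end{tikzpicture}
\caption{(i) A bundle of three strands. (ii) A push places the red vertex between the top two strands. (iii) Four crosses in grey, and the comb after it has collected two vertices.}
\label{fig:push}
\end{figure}

\paragraph{Relation to earlier work.}
Two ideas come from \cite{GSW26}: to eliminate a rare colour by discarding some strips and trimming the others, and to collect colours greedily with $\Theta(k^2)$ parallel paths. What is new here is how they are carried out. Crosses let us sort rows and columns at once, and a push reaches a vertex wherever it lies in a cross, so no tiles are needed. Pushing also replaces both the rainbow row and the folding construction of \cite{GSW26}. Crosses are familiar as the standard bramble of a grid \cite{ST93}, and a push is a lattice version of the finger move from topology and graph drawing.

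\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, while $[a,b]$ and $(a,b)$ are real intervals. The coordinates of a point in the plane are its \emph{abscissa} and its \emph{height}. For a cycle of a plane graph, \emph{inside} and \emph{outside} always exclude the cycle itself.

\subsection{Walls and tangles}
The \emph{$(n\times m)$-grid} is the plane graph on $[n]\times[m]$ in which points at distance one are adjacent. For $n\geq3$, the \emph{elementary $n$-wall} arises from the $(2n\times n)$-grid by keeping an edge $(x,y)(x,y+1)$ only if $x\equiv y\pmod 2$, keeping all horizontal edges, and then deleting the two vertices of degree one. Its \emph{horizontal paths} are its rows. Its $m$th \emph{vertical path} joins the first row to the last using only the abscissae $2m-1$ and $2m$.

An \emph{$n$-wall} is a subdivision of the elementary $n$-wall, and it inherits these paths and this \emph{natural drawing}. We call the paths replacing the original edges its \emph{links}. The cycle bounding the outer face is the \emph{perimeter}, and the other $(n-1)^2$ facial cycles are the \emph{bricks}. A wall is a subdivision of a $3$-connected graph, so by Whitney's theorem \cite{Whi33} its embedding in the sphere is unique up to homeomorphism. A wall given to an algorithm comes with its horizontal and vertical paths.

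A \emph{separation} of $G$ is a pair $(A_1,A_2)$ of sets covering $V(G)$ with no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is $|A_1\cap A_2|$. The \emph{tangle} $\mathcal{T}_W$ of an $n$-wall $W\subseteq G$ consists of the separations of order less than $n$ for which $A_2\setminus A_1$ contains a horizontal and a vertical path of $W$ \cite{RS91}. A \emph{truncation} of a tangle is a tangle contained in it.

\subsection{Renditions and flatness}
A \emph{rendition} $\rho$ of $G$ in the sphere consists of finitely many closed disks, the \emph{cells}, finitely many points on their boundaries, the \emph{nodes}, and a subgraph $\sigma(c)\subseteq G$ for each cell $c$. The nodes are identified with distinct vertices of $G$, and different cells meet only in nodes. The graphs $\sigma(c)$ are edge-disjoint and have union $G$. Every node on $c$ belongs to $\sigma(c)$, and any vertex that $\sigma(c)$ shares with another $\sigma(c')$ is a node on $c$. A cell with more than three nodes is a \emph{vortex}.

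A wall $W$ is \emph{grounded} if it has no edge in a vortex and no cycle within a single $\sigma(c)$. In that case the edges of $W$ in $\sigma(c)$ form a forest $T_c$ whose leaves are nodes on $c$. So $T_c$ is empty, a path, or a subdivided claw. Draw each $T_c$ in $c$ so that it meets the boundary of $c$ exactly in the nodes it contains. This gives the \emph{$\rho$-drawing} of $W$ in the sphere. The wall $W$ is \emph{flat}, with \emph{witness} $\rho$, if
\begin{enumerate}
\item $W$ is grounded and $\rho$ has exactly one vortex $c_0$,
\item some disk whose boundary meets the cells only in nodes contains every cell with an edge of $W$, but not $c_0$, and
\item the interior of $c_0$ lies in the face of the $\rho$-drawing bounded by the perimeter.\footnote{In \cite{GSW26} this is phrased using the \emph{trace} of the perimeter, the curve obtained by sliding the drawn perimeter out of the cells it passes through. The sliding crosses neither $c_0$ nor a node off the perimeter. So iii) says that the trace separates $c_0$ from the nodes of $W$ off the perimeter.}
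\end{enumerate}

Conditions i) and ii) pass to subgraphs, and the outer face of a plane graph only grows when we pass to a subgraph. This gives the following.

\begin{observation}\label{obs:flat}
Let $W$ be flat with witness $\rho$, and let $W'\subseteq W$ be a wall whose perimeter bounds its outer face in the natural drawing of $W$. Then $W'$ is flat with witness $\rho$.
\end{observation}

We need just one consequence of flatness. It is folklore, and we include a proof.

\begin{lemma}\label{lem:jordan}
If $C$ is a cycle of a flat wall $W\subseteq G$, then no component of $G-V(C)$ contains both a vertex of $W$ inside $C$ and a vertex of $W$ outside $C$.
\end{lemma}
\begin{proof}
Otherwise let $Q$ be a shortest path in $G-V(C)$ between two such vertices. It has no edge and no inner vertex in $W$. Cut $Q$ at its nodes. Each piece lies in a single $\sigma(c)$, and each of its ends is a node on $c$ or a vertex of $T_c$. As $T_c$ is empty, or $c$ has at most three nodes and $T_c$ is a path or a subdivided claw, any two such points are joined by an arc through the interior of $c$ that otherwise avoids $T_c$. These arcs form a curve between the ends of $Q$ that otherwise avoids the $\rho$-drawing of $W$. So the ends of $Q$ lie on a common face of this drawing, and hence of the natural one. But $C$ separates them, a contradiction.
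\end{proof}

\section{Sorting crosses}\label{sec:sort}
Fix $q\geq0$ and $k\geq3$, and set
\[
w=8k^2,\qquad D=2(q+2)w,\qquad r=2qk^2,\qquad N=q(r+1)+3,\qquad n=ND.
\]
Here $w$ is the room needed for a push, $D$ is the spacing of the crosses, and $r$ is the number of crosses in which we want to find each colour. In this section and the next we work in the $(n\times n)$-grid, with a colouring $\psi\colon[n]^2\to2^{[q]}$. The colours of a subset of the plane are those of the grid vertices in it.

For $S\subseteq\{D,2D,\dots,ND\}$, $i\in S$, and $t\geq0$, define the \emph{cross} $X_i(S,t)$ and the union $U(S,t)$ by
\[
X_i(S,t)=\big\{(x,y)\in[\min S,\max S]^2 : |x-i|\leq t\text{ or }|y-i|\leq t\big\},\qquad
U(S,t)=\bigcup_{i\in S}X_i(S,t).
\]
Both shrink when $S$ or $t$ does. Let $S^\circ=S\setminus\{\min S,\max S\}$.

\begin{lemma}\label{lem:sort}
There are $S\subseteq\{D,2D,\dots,ND\}$ with $|S|\geq3$ and $0\leq t\leq qw$ such that every colour of $U(S,t+w)$ occurs in $X_i(S^\circ,t)$ for at least $r$ indices $i\in S^\circ$.
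\end{lemma}
\begin{proof}
Start with $S=\{D,2D,\dots,ND\}$ and $t=qw$. While some colour $\gamma$ violates the assertion, replace $S$ and $t$ by
\[
S'=\{i\in S^\circ:\gamma\text{ does not occur in }X_i(S^\circ,t)\}\qquad\text{and}\qquad t'=t-w.
\]
The set $U(S',t'+w)=U(S',t)$ lies in $U(S,t+w)$ and does not carry $\gamma$. So there are at most $q$ rounds. Each lowers $t$ by $w$ and $|S|$ by at most $r+1$, so $t\geq0$ and $|S|\geq3$ throughout.
\end{proof}

\section{Collecting the colours}\label{sec:push}
All rectangles in which we reroute are open and axis-parallel, have integer corners, and lie in $[1,n]^2$. Let $W$ be a wall in the grid. We say that $W$ forms a \emph{horizontal bundle} in a rectangle $R$ if $W\cap R$ consists of horizontal segments, the \emph{strands}, that run from the left side of $R$ to the right side, contain no end of a link, and have heights pairwise at least two apart. \emph{Vertical bundles} are defined symmetrically. A bundle is \emph{full} if for every brick some strand lies on that brick but not on the perimeter.

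\subsection{Pushing a bundle}
\begin{lemma}\label{lem:push}
Let $W$ form a horizontal bundle in $R$ with heights $y_1<\dots<y_s$, and let $J=[y_1-1,y_s+1]$. Let $x$ and $h$ be integers such that $R$ contains both $(x-2s,x+2s)\times J$ and $(x-2s,x+2s)\times(J+h)$. Then the strands can be rerouted in the grid within $R$ so that
\begin{enumerate}
\item the new wall is the image of $W$ under a homeomorphism of the plane fixing all points outside $R$, which we use to identify the links and faces of the two walls,
\item for $y\in J$, the point $(x,y+h)$ now lies on the link or in the face that contained $(x,y)$, and
\item if $y_1+h>y_s$, then the new wall forms a vertical bundle in the part of $R$ between the heights $y_s$ and $y_1+h$. It has two strands from each old strand, and their abscissae are $x\pm1,x\pm3,\dots,x\pm(2s-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h=0$ we change nothing, so by symmetry let $h>0$. In the $i$th strand, replace the bottom side of the box
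\[
[x-2i+1,\;x+2i-1]\times[y_i,\;y_i+h]
\]
by its other three sides; see Figure~\ref{fig:push}. Let $H_i$ be the union of this box and the part of $R$ at height at most $y_i$. Relative to $R$, the new strand is the boundary of $H_i$, and $H_i$ lies in the interior of $H_{i+1}$. So the new strands are disjoint arcs in $R$ with the same ends as the old ones, which gives i). The $i$th new strand crosses the vertical line at abscissa $x$ exactly once, at height $y_i+h$. So this line passes through the strands and the regions between them in the same order as before, which gives ii). Finally, between the heights $y_s$ and $y_1+h$ only the vertical sides of the boxes are present, which gives iii).
\end{proof}

We call this \emph{pushing by $h$ along the abscissa $x$}. Vertical bundles are pushed along a height in the same way. A push never moves the ends of a link, and a point outside $R$ stays on its link or in its face.

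\subsection{Building a comb}
\begin{lemma}\label{lem:comb}
Let $S\subseteq\{D,2D,\dots,ND\}$ with $|S|\geq3$, and let $a=\min S$ and $b=\max S$. The grid contains a $k$-wall such that
\begin{enumerate}
\item its perimeter bounds a closed disk that contains the wall and lies in $U(S,w)$,
\item strictly between the abscissae $a+w$ and $b-w$, it consists of one full horizontal bundle for each $j\in S^\circ$, the \emph{tooth} at $j$, which has at most $w/2$ strands, all at heights within $w/2-2$ of $j$, and
\item the ends of each vertical path differ in height by $2k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place each vertex $(x,y)$ of the elementary $k$-wall at $(a+4kx,\,a+2y)$ and draw the links straight. This wall lies in $[a,a+w]\times[a,a+2k]$. It satisfies iii), which pushes preserve. Let $h=b-a-w$.

For $m\in[k-1]$, the $k$ links replacing the edges $(2m,y)(2m+1,y)$, $y\in[k]$, form a horizontal bundle in the rectangle $(a+8km,\,a+8km+4k)\times(a,b)$. Every brick contains two of these links, with the same $m$ and consecutive $y$. As $k\geq3$, one of the two has $1<y<k$ and is therefore not on the perimeter. Push each of these $k-1$ bundles by $h$ along the middle of its rectangle. The wall now lies in $[a,a+w]\times[a,b]$. Between the heights $a+w$ and $b-w$ it is a full vertical bundle of $2k(k-1)$ strands, with abscissae in $[a+2,a+w-2]$.

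For each $j\in S^\circ$, push this bundle by $h$ along the height $j$, within the rectangle $(a,b)\times(j-w,j+w)$. These rectangles are disjoint and lie between the heights $a+w$ and $b-w$, because $D\geq4w$. By Lemma~\ref{lem:push}\,iii), each push creates a full horizontal bundle of $4k(k-1)$ strands at heights within $4k(k-1)-1$ of $j$, spanning the abscissae from $a+w$ to $b-w$. This proves ii). The initial disk and all rectangles used lie in $U(S,w)$, which proves i).
\end{proof}

\subsection{A homogeneous wall in the grid}
A brick $B$ of a wall $W$ in the grid \emph{holds} a grid vertex $z$ if $z$ is inside $B$ and some grid neighbour of $z$ lies on $W$ but not on its perimeter. The second condition will ensure that the colours of $z$ belong to the compass.

\begin{lemma}\label{lem:grid}
There are a set $I\subseteq[q]$ and a $k$-wall $W$ in the grid, whose perimeter bounds its outer face, such that
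\begin{enumerate}
\item every grid vertex on or inside the perimeter has all its colours in $I$,
\item for every $\gamma\in I$, every brick holds a vertex of colour $\gamma$, and
\item the ends of each vertical path differ in height by $2k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $S$ and $t$ from Lemma~\ref{lem:sort}, let $I$ be the set of colours of $U=U(S,t+w)$, and start with the wall of Lemma~\ref{lem:comb}. Call the sets $X_i(S,t+w)$ with $i\in S^\circ$ the \emph{wide crosses}. We treat the pairs $(B,\gamma)$ of a brick and a colour in $I$ one at a time, each by a single push. The rectangles of these pushes will be pairwise disjoint and contained in $U$, and each will meet at most two wide crosses.

Consider the next pair $(B,\gamma)$. Fewer than $qk^2$ pairs have been treated, so their rectangles meet fewer than $r$ wide crosses. By Lemma~\ref{lem:sort} there is an $i\in S^\circ$ whose wide cross meets none of these rectangles, and for which $X_i(S^\circ,t)$ contains a vertex $z=(x,y)$ of colour $\gamma$. Let $j$ be an element of $S^\circ$ nearest to $y$, let $j'$ be one nearest to $x$, and put
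\[
R=(x-w,\;x+w)\times\big(\min\{y,j\}-w,\;\max\{y,j\}+w\big).
\]

\emph{The rectangle $R$ lies in the wide cross of $i$.} The numbers $x,y,j$ lie in $[a+D,b-D]$, where $a=\min S$ and $b=\max S$. Hence $R\subseteq(a+w,b-w)^2$. If $|x-i|\leq t$, then all abscissae in $R$ are within $t+w$ of $i$. Otherwise $|y-i|\leq t<D/2$, so $j=i$ and all heights in $R$ are within $t+w$ of $i$. In particular, $R$ lies in $U$ and avoids all earlier rectangles.

\emph{The rectangle $R$ meets at most two wide crosses and only one tooth.} Every number between $y$ and $j$ has $j$ as a nearest element of $S^\circ$, so it is at least $D/2$ away from all others. Thus the heights in $R$ are more than $D/2-w\geq t+w$ away from every element of $S^\circ\setminus\{j\}$. The same holds for the abscissae and $S^\circ\setminus\{j'\}$. So $R$ meets no wide cross other than those of $j$ and $j'$, and no tooth other than the one at $j$.

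\emph{One push in $R$ makes $B$ hold $z$.} By the above, the current wall forms a full horizontal bundle in $R$, namely a part of the tooth at $j$. Choose a strand that lies on $B$ but not on the perimeter. Of the two grid vertices at abscissa $x$ directly above and below it, one is inside $B$. Call it $(x,y^*)$, and push by $h=y-y^*$ along the abscissa $x$. Lemma~\ref{lem:push} applies, since $2s\leq w$ and the intervals $J\ni j,y^*$ and $J+h\ni y$ have length less than $w$. By Lemma~\ref{lem:push}\,ii), the vertex $z$ is now inside $B$ and next to the chosen strand. Both $z$ and this neighbour lie in $R$, so later pushes do not affect them.

Once all pairs are treated, ii) holds. All pushes took place within $U$, so the points outside $U$ are still outside the perimeter, which gives i). Property iii) is inherited from Lemma~\ref{lem:comb}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
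It remains to pass from $G$ to the grid and back.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(q,k)=n=16(q+2)k^2(2q^2k^2+q+3)$, which is at most $32(q+2)^3k^4$.

\paragraph{Passing to the grid.}
Contract $W_0$ to the elementary $n$-wall, and then contract all edges of the form $(2x-1,y)(2x,y)$. The result is the $(n\times n)$-grid in its usual drawing. Let $V_z$ be the set of vertices contracted to the grid vertex $z$; it induces a tree in $W_0$. By a breadth-first search from $V(W_0)$, extend the sets $V_z$ to disjoint connected sets $Y_z$ covering the component of $G$ that contains $W_0$. Note that $Y_z\cap V(W_0)=V_z$. Apply Lemma~\ref{lem:grid} to the colouring $\psi(z)=\chi(Y_z)$ to obtain $I$ and $W$.

Let $W_1\subseteq W_0$ consist of the edges corresponding to those of $W$ and, for each $z\in V(W)$, the minimal subtree of $W_0[V_z]$ joining the two or three of these edges that meet $V_z$. Then $W_1$ is a subdivision of $W$, and so it is a $k$-wall. Each cycle $C$ of $W$ corresponds to a cycle $\widehat C$ of $W_1$, which meets $V_z$ exactly when $z$ is on $C$. Contraction respects the drawing, so if $z$ is inside or outside $C$, then $V_z$ is inside or outside $\widehat C$, respectively. In particular, if $P$ is the perimeter of $W$, then the perimeter $\widehat P$ of $W_1$ bounds the outer face of $W_1$. By Observation~\ref{obs:flat}, every witness for the flatness of $W_0$ is one for $W_1$.

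\paragraph{Homogeneity.}
Let $K$ be the component of $G-V(\widehat P)$ containing $W_1-V(\widehat P)$. The compass of $W_1$ consists of $\widehat P$, $K$, and the edges between them. If $z$ is outside $P$, then $Y_z$ is connected, avoids $\widehat P$, and contains a vertex of $W_0$ outside $\widehat P$. So $Y_z$ avoids $K$ by Lemma~\ref{lem:jordan}. By Lemma~\ref{lem:grid}\,i), all colours of the compass are therefore in $I$.

Now let $\gamma\in I$ and let $C$ be any cycle of $W$, for instance a brick. Some brick whose face is inside $C$ holds a vertex $z$ with $\gamma\in\chi(Y_z)$. Let $z'$ be a grid neighbour of $z$ in $W-V(P)$. The set $Y_z\cup Y_{z'}$ is connected, avoids $\widehat P$, and meets $W_1$, so it lies in $K$. Let $L$ be the component of $G-V(\widehat C)$ containing $Y_z$. As $V_z$ is inside $\widehat C$ and every vertex of $\widehat P$ is on or outside $\widehat C$, Lemma~\ref{lem:jordan} shows that $L$ avoids $\widehat P$. Hence $L\subseteq K$, and the $\widehat C$-bridge formed by $L$ lies in the compass of $W_1$. So $Y_z$ lies in the interior of $\widehat C$, which therefore carries $\gamma$. Thus $W_1$ is homogeneous.

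\paragraph{The tangles.}
Let $(A_1,A_2)\in\mathcal{T}_{W_1}$, so that $|A_1\cap A_2|<k$ and $A_2\setminus A_1$ contains a vertical path $Q$ of $W_1$. By Lemma~\ref{lem:grid}\,iii), $Q$ meets at least $2k-3\geq k$ horizontal paths of $W_0$. One of these avoids $A_1\cap A_2$ and hence lies in $A_2\setminus A_1$. Some vertical path of $W_0$ also avoids $A_1\cap A_2$. It meets this horizontal path, so it lies in $A_2\setminus A_1$ too. Therefore $(A_1,A_2)\in\mathcal{T}_{W_0}$.

\paragraph{The running time.}
Computing the sets $Y_z$ and the colouring $\psi$, and recovering $W_1$ from $W$, takes time $\mathcal{O}((q+1)\|G\|)$. Everything else happens in the $(n\times n)$-grid and consists of at most $q$ rounds of sorting and at most $k+N+qk^2$ pushes. This takes time $\mathsf{poly}(q+k)$.
\end{proof}

\section{Conclusion}
The bound in Theorem~\ref{thm:main} is the product of the number of crosses, $\mathcal{O}(q^2k^2)$, and their spacing, $\mathcal{O}(qk^2)$. In each of the two, one factor $q$ is the number of rounds of sorting. We have not tried to optimise either quantity, and we do not know the best possible exponents.

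Gorsky, Seweryn, and Wiederrecht also ask for a polynomial homogeneity lemma for flat transactions \cite{GSW26}, a tool that is missing for further structure theorems with polynomial bounds \cite{GPW26}. Our argument does not settle this, since it leaves gaps between the crosses and cuts off their ends.

\end{document}
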